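\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\tph}{\widetilde\varphi}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The Optimal Gehring--Hayman Exponent for the Kobayashi Metric
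on Convex Domains of Finite Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a smoothly bounded strongly pseudoconvex domain, the Euclidean length of a Kobayashi geodesic is at most a constant times the Euclidean distance between its endpoints. We determine what remains of this Gehring--Hayman inequality on convex domains of finite type. If \(\Omega\subset\C^n\) is smoothly bounded and convex, of type at most an even integer \(m\ge4\), then every geodesic \(\gamma\) from \(x\) to \(y\) satisfies
\[
\ell(\gamma)\le C|x-y|^{2/(m-1)}.
\]
The exponent is optimal for every such \(m\) and every \(n\ge3\), so the linear inequality already fails for type four. We also show that it fails in \(\C^2\) for type six, and that it holds on strongly convex domains whose boundary is only \(C^2\).
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

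Gehring and Hayman \cite{GH} proved that a hyperbolic geodesic in a simply connected planar domain is, up to an absolute factor, the Euclidean-shortest curve in the domain between its endpoints. When the domain is convex, their theorem says that a geodesic \(\gamma\) from \(x\) to \(y\) has Euclidean length
\begin{equation}\label{eq:GH}
\ell(\gamma)\le C|x-y|.
\end{equation}
For the quasihyperbolic metric, inequalities of this kind are closely tied to Gromov hyperbolicity \cite{BHK,BaloghBuckley}.

In several complex variables the hyperbolic distance is replaced by the Kobayashi distance. It is Gromov hyperbolic on strongly pseudoconvex domains, by Balogh and Bonk \cite{BaloghBonk}, and on smoothly bounded convex domains of finite type, by Zimmer \cite{Zimmer}. For the latter class, Lou, Qiao, Wang, and Zhong \cite{LQWZ} showed that the optimal bound for the local hyperbolicity constant is linear in the type. Guo and Wang \cite{GuoWang} showed that the Kobayashi distance of such a domain is bi-Lipschitz to the quasihyperbolic distance of an auxiliary uniform metric.

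The Euclidean length of Kobayashi geodesics was studied by Liu, Wang, and Zhou \cite{LWZ}. On strongly pseudoconvex domains and on Dini-smooth \(m\)-convex domains, they obtained the weaker inequality
\begin{equation}\label{eq:GHbeta}
\ell(\gamma)\le C|x-y|^\beta
\end{equation}
with a small exponent \(\beta>0\). Further estimates of this kind are due to Nikolov and \"Okten \cite{NO} and, for pseudoconvex domains of finite type in \(\C^2\), to Li, Pu, and Wang \cite{LPW}. Kosi\'nski, Nikolov, and Thomas \cite{KNT} proved the full inequality \eqref{eq:GH} on strongly pseudoconvex domains with \(C^{2,\alpha}\) boundary.

These results leave open whether \eqref{eq:GH} holds on convex domains of finite type and, if it does not, which exponent replaces it. To our knowledge, no exponent larger than \(1/m\) was available for convex domains of type \(m\ge4\). Coarse geometry alone cannot go further. Indeed, the points at depths \(\delta\) and \(2\delta\) on the inner normal at a point of type \(m\) can be joined by a curve of bounded Kobayashi length that makes a tangential excursion of order \(\delta^{1/m}\). A better exponent therefore requires an argument that distinguishes geodesics from quasi-geodesics.

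Call \(\beta\in(0,1]\) a \emph{Gehring--Hayman exponent} of a bounded domain if \eqref{eq:GHbeta} holds for all its Kobayashi geodesics, with \(C\) depending on the domain. Finite type at a convex boundary point is always even. For even \(m\ge2\), let \(\mathfrak B(m)\) be the supremum of the numbers that are Gehring--Hayman exponents of all smoothly bounded convex domains of type at most \(m\), in all dimensions. Our main result computes this quantity.

\begin{theorem}\label{thm:profile}
For every even integer \(m\ge2\),
\[
\mathfrak B(m)=\min\Bigl\{1,\frac2{m-1}\Bigr\},
\]
and the supremum is attained. The value is the same if the dimension is fixed to be any \(n\ge3\).
\end{theorem}

Thus type two is the only type bound that guarantees \eqref{eq:GH} in all dimensions. The case \(m=2\) is contained in \cite{KNT}. The other cases follow from the next two theorems.

\begin{theorem}\label{thm:upper}
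Let \(\Omega\subset\C^n\) be a bounded convex domain with \(C^\infty\) boundary, of D'Angelo type at most an even integer \(m\ge4\). There is \(C>0\) such that, for all \(x,y\in\Omega\), every Kobayashi geodesic \(\gamma\) from \(x\) to \(y\) satisfies
\[
\ell(\gamma)\le C|x-y|^{2/(m-1)}.
\]
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let \(n\ge3\), and let \(m\ge4\) be even. There are a smoothly bounded convex domain \(\Omega\subset\C^n\) of type \(m\), a constant \(c>0\), and pairs of distinct points \(x_\eps,y_\eps\in\Omega\) with \(|x_\eps-y_\eps|\to0\) as \(\eps\to0\), such that the geodesic \(\gamma_\eps\) from \(x_\eps\) to \(y_\eps\) is unique and
\[
\ell(\gamma_\eps)\ge c|x_\eps-y_\eps|^{2/(m-1)}.
\]
\end{theorem}

A different construction shows that \eqref{eq:GH} can fail in dimension two as well.

\begin{theorem}\label{thm:dimtwo}
For every even \(m\ge6\), there is a smoothly bounded convex domain in \(\C^2\), of type at most \(m\), that has no Gehring--Hayman exponent larger than \(3/(m-1)\).
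\end{theorem}

For \(n=2\) and \(m\ge4\), the best exponent therefore lies between \(2/(m-1)\) and \(3/(m-1)\). We do not determine it. In particular, we do not decide \eqref{eq:GH} for type four in \(\C^2\).

One step of our proof uses a device from \cite{LQWZ}. Instead of choosing an extremal basis, its authors restrict a convex defining function to every complex line. They control the resulting Taylor polynomials by the extremal property of Chebyshev polynomials, and they test sharpness on tube domains. We apply the same device to every \emph{real} line, in order to measure the monotonicity of the gradient of the defining function. This gives a lower bound of order \(m\) away from a totally real set of directions, and a holomorphic polynomial compensates for those directions.

The main ingredient is a weighted integral estimate comparing a complex geodesic with its chord. It is based on Lempert's dual map \cite{Lempert}. The weight annihilates both the holomorphic polynomial and the first-order variation of the gradient along the chord. In the simplest situation, a deviation \(D\) from a chord of length \(d\) then satisfies \(D^m\le Cd^2D\), which explains the exponent. The domain in Theorem~\ref{thm:sharp} resembles the tube model of \cite{LQWZ}, coupled to one more variable.

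\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} collects known facts about the Kobayashi metric and complex geodesics. Section~\ref{sec:directional} proves the monotonicity estimate, and Section~\ref{sec:length} proves Theorem~\ref{thm:upper}. The examples are in Section~\ref{sec:optimal}. Section~\ref{sec:application} applies the method to strongly convex domains with \(C^2\) boundary.

\section{Preliminaries}\label{sec:prelim}

In Sections~\ref{sec:prelim}--\ref{sec:length}, \(\Omega\) and \(m\) are as in Theorem~\ref{thm:upper}, and \(\beta=2/(m-1)\). After a translation, we assume that \(0\in\Omega\).

\subsection{Notation}

\begin{enumerate}[label=(\arabic*),leftmargin=2.4em]
\item \(\D\) is the unit disc and \(\T=\{e^{i\theta}\}\) is its boundary. The disc algebra consists of the functions holomorphic on \(\D\) and continuous on \(\overline\D\).
\item We use the bilinear pairing \(\pair vw=\sum v_jw_j\) and write \(\partial\rho=(\partial\rho/\partial z_j)_j\). The derivative of a real function \(\rho\) in the direction \(v\) is \(2\Re\pair{\partial\rho}v\).
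\item \(\delta(z)=\dist(z,\partial\Omega)\), and \(\ell\) denotes Euclidean length.
\item \(A\lesssim B\) and \(A=O(B)\) mean that \(|A|\le CB\), where \(C\) depends only on the domain and on \(m\). We write \(A\asymp B\) if \(A\lesssim B\lesssim A\).
\end{enumerate}

\subsection{A convex defining function}

Let \(\mathfrak p\) be the Minkowski functional of \(\Omega\). It is convex, positively homogeneous, and smooth away from \(0\). Choose a smooth convex nondecreasing function \(\chi_0\) that is constant near \(0\) and equals \(t\) for \(t\ge1/2\). Then \(\rho=\chi_0\circ\mathfrak p-1\) is a smooth convex defining function on \(\C^n\), and each of its derivatives of positive order is bounded. Put
\[
N(z)=\pair{\partial\rho(z)}z .
\]
By Euler's identity, \(\Re N=1/2\) on \(\partial\Omega\).

For \(z,u\in\C^n\), define
\[
M(z,u)=\Re\pair{\partial\rho(z+u)-\partial\rho(z)}u,
\qquad
\nu(z,u)=\pair{\partial\rho(z)}u .
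\]
Convexity gives
\begin{equation}\label{eq:bregman}
0\le\rho(z+u)-\rho(z)-2\Re\nu(z,u)\le2M(z,u).
\end{equation}
The standard inequality for convex functions with Lipschitz gradient \cite{BaillonHaddad} gives
\begin{equation}\label{eq:cocoercive}
|\partial\rho(z+u)-\partial\rho(z)|^2\lesssim M(z,u)\lesssim|u|^2 .
\end{equation}

For convex domains, D'Angelo type equals line type \cite{McNeal}. The type hypothesis thus means that \(\zeta\mapsto\rho(\xi+\zeta v)\) vanishes to order at most \(m\) at \(0\in\C\), for all \(\xi\in\partial\Omega\) and \(v\ne0\).

\subsection{The Kobayashi metric}

We write \(k_\Omega\) for the Kobayashi--Royden metric and \(K_\Omega\) for the Kobayashi distance, normalized by \(k_\D(\zeta;v)=|v|/(1-|\zeta|^2)\). A \emph{geodesic} is an isometric embedding of a compact interval in \((\Omega,K_\Omega)\).

\begin{lemma}\label{lem:known}
For \(z,w\in\Omega\) and \(v\in\C^n\),
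\begin{gather}
|v|\lesssim\delta(z)^{1/m}k_\Omega(z;v),\label{eq:mconvex}\\
\frac12\Bigl|\log\frac{\delta(z)}{\delta(w)}\Bigr|
\le K_\Omega(z,w)\le
\log\Bigl(1+\frac{C|z-w|}{\sqrt{\delta(z)\delta(w)}}\Bigr).\label{eq:distance}
\end{gather}
\end{lemma}

Estimate \eqref{eq:mconvex} combines Graham's lower bound \cite{Graham} with the fact that affine discs in \(\Omega\) centered at \(z\) have radius \(O(\delta(z)^{1/m})\); see \cite{Mercer} and \cite[Section~3.2]{LQWZ}. The lower bound in \eqref{eq:distance} holds on every convex domain \cite[Proposition~2]{NT}. The upper bound holds on every bounded Dini-smooth domain \cite{NA}.

\subsection{Complex geodesics}

We use the theory of Lempert \cite{Lempert} and Royden--Wong \cite{RWK} in the following form; see also \cite[Chapter~2.6]{Abate} and \cite[Chapter~11]{JP}.

\begin{theorem}\label{thm:lempert}
Let \(x\ne y\) be points of a bounded convex domain \(\Omega\). There are a holomorphic map \(\ph:\D\to\Omega\) whose image contains \(x\) and \(y\), and a map \(\tph\in H^1(\D,\C^n)\), with the following properties.
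\begin{enumerate}[label=(\roman*)]
\item For almost every \(\zeta\in\T\), we have \(\Re\pair{\bar\zeta\tph(\zeta)}{\ph(\zeta)-z}>0\) for all \(z\in\Omega\).
\item For each \(z\in\Omega\), the function \(\pair{\tph}{\ph-z}\) has exactly one zero \(f(z)\) in \(\D\). The map \(f:\Omega\to\D\) is holomorphic, and \(f\circ\ph=\mathrm{id}\).
\end{enumerate}
In particular, \(\ph\) is an isometry for the Kobayashi distances.
\end{theorem}

If \(A\) is an automorphism of \(\D\), then \((\ph\circ A,\ (\tph\circ A)/A',\ A^{-1}\circ f)\) has the same properties, because \(\zeta A'/A>0\) on \(\T\). We can therefore always arrange that \(f(0)=0\).

\begin{lemma}\label{lem:segment}
Let \(\alpha:[0,t_1]\to\D\) be the geodesic from \(a\) to \(b\ne a\), and put \(s=|1-\bar ab|\), so that \(|a-b|=s\tanh t_1\). Then:
\begin{enumerate}[label=(\roman*)]
\item \(\ell(\alpha)\le2|a-b|\), \(|\alpha-a|\le2s\), and \(1-|\alpha|\le3s\);
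\item \(|1-\bar a\alpha|\,|1-\bar b\alpha|\le s(1-|\alpha|^2)\), and the smaller of the two factors on the left is at most \(4(1-|\alpha|)\);
\item \(\displaystyle\int_0^{t_1}\Bigl(\frac{1-|\alpha(t)|}s\Bigr)^{1/m}\dd t\lesssim\frac{|a-b|}s\).
\end{enumerate}
\end{lemma}

\begin{proof}
The curve \(\alpha\) is a line segment or an arc shorter than a half circle. Since \(1-|a|\le s\), this gives (i).

For (ii), use
\[
\cosh K_\D(a,b)=\frac{|1-\bar ab|}{\sqrt{(1-|a|^2)(1-|b|^2)}}
\]
and \(\cosh t\,\cosh(t_1-t)\le\cosh t_1\). The second assertion follows because \(s\le|1-\bar a\alpha|+|1-\bar b\alpha|\).

For (iii), let \(t_0\) minimize \(|\alpha|\). The hyperbolic law of cosines gives \(K_\D(0,\alpha(t))\ge K_\D(0,\alpha(t_0))+|t-t_0|-C\). Hence \(1-|\alpha(t)|\lesssim se^{-2|t-t_0|}\), and the integral is \(O(\min\{1,t_1\})=O(\tanh t_1)\).
\end{proof}

\section{Directional geometry near convex finite-type boundary points}\label{sec:directional}

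We would like to bound \(M(z,u)\) from below by a multiple of \(|u|^m\). Finite type does not permit this, since the boundary may contain real segments. In this section we identify the exceptional directions and correct the inequality for them.

\subsection{Flat directions}

\begin{definition}
For \(\xi\in\partial\Omega\), let \(V_\xi\) be the set of \(v\in\C^n\) such that \(\pair{\partial\rho(\xi)}v=0\) and \(t\mapsto\rho(\xi+tv)\), \(t\in\R\), vanishes to order at least \(m+1\) at \(0\).
\end{definition}

\begin{lemma}\label{lem:flat}
The set \(V_\xi\) is a real subspace with \(V_\xi\cap iV_\xi=\{0\}\). There is a homogeneous holomorphic polynomial \(Q\) of degree \(m\) such that \(\Re Q(v)\ge2|v|^m\) on \(V_\xi\).
\end{lemma}

\begin{proof}
For \(v,v'\in V_\xi\) and real \(t,t'\), convexity gives
\[
0\le\rho(\xi+tv+t'v')\le\tfrac12\rho(\xi+2tv)+\tfrac12\rho(\xi+2t'v').
\]
Thus \(V_\xi\) is a real subspace. If it contained both \(v\ne0\) and \(iv\), the same inequality would show that \(\xi+\C v\) has order of contact greater than \(m\).

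A real basis of \(V_\xi\) is therefore independent over \(\C\). Extend it to a complex basis of \(\C^n\), with coordinate functions \(l_1,\dots,l_n\). These are real on \(V_\xi\). Since \(m\) is even, a large multiple of \(\sum l_j^m\) has the required property.
\end{proof}

\subsection{Monotonicity via Chebyshev estimates}

Let \(T_m\) be the Chebyshev polynomial of degree \(m\). A real polynomial of degree at most \(m\) that is bounded by \(1\) on \([-1,1]\) is bounded by \(T_m(A)\le(2A)^m\) on \([-A,A]\), for \(A\ge1\); see \cite{Rivlin}. After an affine change of variable, this gives
\begin{equation}\label{eq:chebyshev}
\max_{[0,\tau]}|P|\ge\Bigl(\frac\tau4\Bigr)^m\max_{[0,1]}|P|,
\qquad 0<\tau\le1,\quad\deg P\le m.
\end{equation}
As in \cite[Section~3.2]{LQWZ}, we use this to make the Taylor polynomial dominate the remainder, uniformly in the center and the direction.

\begin{proposition}\label{prop:monotone}
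There are \(r_0\in(0,1]\) and \(C>0\) with the following property. For each \(\xi\in\partial\Omega\) there is a homogeneous holomorphic polynomial \(Q\) of degree \(m\), with coefficients bounded by \(C\), such that
\begin{equation}\label{eq:monotone}
|u|^m\le\Re Q(u)+C\bigl(M(z,u)+|\nu(z,u)|^2\bigr)
\end{equation}
whenever \(|z-\xi|\le r_0\) and \(|u|\le r_0\). Moreover,
\begin{equation}\label{eq:flatQ}
|v|^m\le\Re Q(v)
\qquad\text{if }z\in\partial\Omega,\ |z-\xi|\le r_0,\ v\in V_z .
\end{equation}
\end{proposition}

\begin{proof}
By compactness of \(\partial\Omega\) and the Lebesgue number lemma, it is enough to prove \eqref{eq:monotone} with constants depending on \(\xi\). Take \(Q\) from Lemma~\ref{lem:flat}. The set
\[
S=\{v:|v|=1,\ \Re Q(v)\le1\}
\]
is compact and disjoint from \(V_\xi\). Write \(u=\tau v\) with \(|v|=1\) and \(0<\tau\le1\). If \(v\notin S\), then \eqref{eq:monotone} holds because \(M\ge0\). For \(v\in S\), it suffices to bound \(M+|\nu|^2\) from below by a multiple of \(\tau^m\).

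Let \(P_{z,v}\) be the Taylor polynomial of degree \(m\) at \(0\) of
\[
F(t)=\rho(z+tv)-\rho(z)-2t\Re\nu(z,v).
\]
The continuous function \(|\nu(z,v)|+\max_{[0,1]}|P_{z,v}|\) is positive on \(\{\xi\}\times S\). It is therefore at least some \(2\eta>0\) for \(z\) near \(\xi\) and \(v\in S\).

If \(|\nu(z,v)|\ge\eta\), then \(|\nu(z,u)|^2\ge\eta^2\tau^m\). Otherwise \(\max_{[0,1]}|P_{z,v}|\ge\eta\). Since \(F\) is convex and \(F(0)=F'(0)=0\), inequality \eqref{eq:chebyshev} gives
\[
2M(z,u)=\tau F'(\tau)\ge F(\tau)=\max_{[0,\tau]}|F|
\ge\eta4^{-m}\tau^m-C\tau^{m+1}.
\]
This proves \eqref{eq:monotone} for small \(\tau\).

Finally, if \(v\in V_z\), then \(\nu(z,tv)=0\) and \(M(z,tv)=o(t^m)\) as \(t\to0^+\). Apply \eqref{eq:monotone} to \(tv\), divide by \(t^m\), and pass to the limit to obtain \eqref{eq:flatQ}.
\end{proof}

Below, \(u\) will be holomorphic, and Cauchy's theorem will remove the term \(\Re Q(u)\). This use of an even power goes back to M.~Riesz's proof of the conjugate function theorem \cite{Riesz}.

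\section{Complex geodesic estimates and Euclidean length}\label{sec:length}

Fix distinct \(x,y\in\Omega\) and any triple \((\ph,\tph,f)\) as in Theorem~\ref{thm:lempert}, with \(f(0)=0\). Write \(x=\ph(a)\) and \(y=\ph(b)\). Let \(\alpha:[0,t_1]\to\D\) be the geodesic from \(a\) to \(b\), and put
\[
s=|1-\bar ab|,\qquad \kappa=\frac{|x-y|}{|a-b|}.
\]
Let \(\mathcal F\) be the set of holomorphic maps \(\ph_1:\D\to\Omega\) with \(f\circ\ph_1=\mathrm{id}\). No constant below depends on these choices.

\subsection{Normalized complex geodesics}

Since \(f(0)=0\), the function \(h(\zeta)=\zeta^{-1}\pair{\tph(\zeta)}{\ph(\zeta)}\) belongs to \(H^1\). Its real part is positive by Theorem~\ref{thm:lempert}(i). Multiplying \(\tph\) by a positive number, we assume that \(|h(0)|=1\). The first two parts of the next lemma follow classical arguments \cite{Lempert,Mercer}; we need their uniformity.

\begin{lemma}\label{lem:apriori}
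\begin{enumerate}[label=(\roman*)]
\item Every \(\ph_1\in\mathcal F\) satisfies \(|\ph_1'(\zeta)|\lesssim(1-|\zeta|)^{1/m-1}\). It extends to \(\overline\D\) with \(C^{1/m}\) norm \(O(1)\), and \(\ph_1(\T)\subset\partial\Omega\).
\item The function \(h\) and the components of \(\tph\) belong to the disc algebra and are \(O(1)\). There is a function \(p\asymp1\) on \(\T\) such that
\[
\bar\zeta\tph=p\,\partial\rho(\ph),\qquad h=p\,N(\ph)\qquad\text{on }\T.
\]
\item \(\diam\ph(\D)\lesssim\kappa^{1/(4m)}\).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:distance}, we have \(K_\D(0,f(z))\le K_\Omega(0,z)\le\frac12\log(1/\delta(z))+C\). Hence
\begin{equation}\label{eq:depth}
\delta(\ph_1(\zeta))\lesssim1-|\zeta|.
\end{equation}
The derivative bound now follows from \eqref{eq:mconvex}. The H\"older bound follows from the Hardy--Littlewood theorem \cite[Chapter~5]{Duren}.

(ii) Supporting hyperplanes of \(\Omega\) are unique. Theorem~\ref{thm:lempert}(i) therefore gives both identities almost everywhere, with some \(p>0\). The bounded harmonic function \(\Im\log h\) has boundary values \(\arg N(\ph)\), whose \(C^{1/m}\) norm is \(O(1)\). By Privalov's theorem on conjugate functions \cite[Chapter~5]{Duren}, \(\log h\) is continuous on \(\overline\D\) and is \(O(1)\). Thus \(p=|h|/|N(\ph)|\) is continuous and \(p\asymp1\). It follows that the \(H^1\) map \(\tph\) has continuous boundary values of size \(O(1)\).

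(iii) Put \(\delta_0=\delta(\ph(0))\). The lower bound in \eqref{eq:distance} gives
\[
\tfrac12\delta_0(1-|\zeta|)\le\delta(\ph(\zeta))\le\frac{2\delta_0}{1-|\zeta|}.
\]
Together with \eqref{eq:depth}, the right inequality yields \(\delta(\ph(\zeta))\lesssim\delta_0^{1/4}(1-|\zeta|)^{1/2}\). Applying \eqref{eq:mconvex} and integrating along radii, we get \(\diam\ph(\D)\lesssim\delta_0^{1/(4m)}\). The left inequality and the upper bound in \eqref{eq:distance} yield
\[
\frac{|a-b|}{\sqrt{(1-|a|^2)(1-|b|^2)}}=\sinh t_1\le e^{t_1}-1
\lesssim\frac{|x-y|}{\delta_0\sqrt{(1-|a|)(1-|b|)}} .
\]
Hence \(\delta_0\lesssim\kappa\).
\end{proof}

\subsection{A weighted comparison with the chord}

Define
\[
\psi(\zeta)=x+\frac{\zeta-a}{b-a}(y-x),\qquad u=\ph-\psi,\qquad
\dd\mu=\frac{\dd\theta}{|\zeta-a|^2|\zeta-b|^2}\quad(\zeta=e^{i\theta}).
\]
Then \(|\psi'|=\kappa\) and \(u(a)=u(b)=0\).

We choose three constants depending only on \(\Omega\) and \(m\). First take \(0<r\le r_0/2\) so small that \(|N|\ge1/4\) within distance \(2r\) of \(\partial\Omega\). On this set, the map
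\[
G=\partial\rho/N
\]
is bounded together with its first two derivatives. One more smallness condition on \(r\) will appear in Step~3 below. Next, by Lemma~\ref{lem:apriori}(iii), take \(0<\kappa_0\le r/2\) such that \(\kappa\le\kappa_0\) implies \(\diam\ph(\D)\le r\). Finally, by Lemma~\ref{lem:apriori}(i), take \(0<\eps_0\le\kappa_0/4\) such that \(|\ph(\zeta)-\ph(\zeta')|\le r\) whenever \(|\zeta-\zeta'|\le\eps_0/\kappa_0\). Put \(L=\eps_0/\kappa\).

\begin{definition}
The configuration is \emph{admissible} if \(\delta(x)\le r\) and one of the following holds.
\begin{enumerate}[label=(\Alph*)]
\item \(\kappa\le\kappa_0\). In this case put \(\Delta=\overline\D\).
\item \(\kappa>\kappa_0\) and \(8s\le L\). In this case put \(\Delta=\{\zeta\in\overline\D:|\zeta-a|\le L\}\).
\end{enumerate}
In either case put \(I=\Delta\cap\T\).
\end{definition}

For the rest of this subsection the configuration is admissible. The set \(\Delta\) is convex and contains \(a\) and \(b\). We have \(\kappa s\le1\), and on \(\Delta\),
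\begin{equation}\label{eq:small}
|\ph-x|\le r,\qquad|\psi-x|=\kappa|\zeta-a|\le r,\qquad
\kappa|\zeta-b|\le1,\qquad|u|\le2r .
\end{equation}
In case (B), we also have \(L\le1/4\) and \(1-|\zeta|\le2L\) on \(\Delta\).

\begin{lemma}\label{lem:contour}
Let \(\Phi=\zeta^{-1}(\zeta-a)(\zeta-b)\Psi\), where \(\Psi\) is in the disc algebra. In case \textup{(A)}, \(\int_I\Phi\dd\mu=0\). In case \textup{(B)},
\[
\Bigl|\int_I\Phi\dd\mu\Bigr|\lesssim\kappa^3\sup_\Delta|\Phi| .
\]
\end{lemma}

\begin{proof}
On \(\T\) we have \(|\zeta-a|^2=\zeta^{-1}(\zeta-a)(1-\bar a\zeta)\), and likewise for \(b\). Therefore
\[
\Phi\dd\mu=\frac{\Psi(\zeta)\dd\zeta}{i(1-\bar a\zeta)(1-\bar b\zeta)},
\]
and the right side is a holomorphic form on \(\D\). This proves the assertion in case (A). In case (B), move the contour to the arc \(\{|\zeta-a|=L\}\cap\overline\D\). There each of \(|\zeta-a|\), \(|\zeta-b|\), \(|1-\bar a\zeta|\), and \(|1-\bar b\zeta|\) is at least \(L/2\). The integral is thus \(O(L^{-3}\sup_\Delta|\Phi|)\).
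\end{proof}

The factor \(\zeta^{-1}\) is important, because it allows integrands that are affine in both \(\zeta\) and \(\bar\zeta\).

\begin{proposition}\label{prop:weighted}
We have
\[
\int_I|u|^m\dd\mu\lesssim(\kappa s)^{m\beta}s^{-3}.
\]
\end{proposition}

\begin{proof}
Write \(M=M(\psi,u)\) and \(\nu=\nu(\psi,u)\), and put
\[
\sigma=\kappa^2|\zeta-a|\,|\zeta-b| .
\]
By \eqref{eq:small}, \(\sigma\le1\) on \(\Delta\). In Steps 1--3, only the constants in the terms \(O(\kappa^3)\) depend on the choice of \(r\).

\smallskip\noindent
\emph{Step 1: affine approximation along the chord.}Let \(J\) be \(G\circ\psi\) or \(\rho\circ\psi\). On \(\Delta\), its first derivatives are \(O(\kappa)\) and its second derivatives are \(O(\kappa^2)\). Let \(J_1\) be the real-affine map that agrees with \(J\) at \(a\) and \(b\) and has the same derivative as \(J\) at \(a\) in the direction \(i(b-a)\). Then
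\[
|\nabla(J-J_1)(\zeta)|\lesssim\kappa^2(|a-b|+|\zeta-a|).
\]
Integrate from whichever of \(a,b\) is nearer to \(\zeta\), and use \(|a-b|\le2\max\{|\zeta-a|,|\zeta-b|\}\). This gives \(|J-J_1|\lesssim\sigma\). Thus there are real-affine maps \(\Lambda\) and \(\lambda\) with
\begin{equation}\label{eq:affine}
|G(\psi)-\Lambda|+|\rho(\psi)-\lambda|\lesssim\sigma
\qquad\text{on }\Delta .
\end{equation}
Replacing \(\bar\zeta\) by \(1/\zeta\) does not change \(\Lambda\) and \(\lambda\) on \(\T\), and turns them into rational maps whose only possible pole in \(\overline\D\) is a simple pole at \(0\). We use these extensions whenever we apply Lemma~\ref{lem:contour}. In case (B) they are \(O(1)\) on \(\Delta\), since the replacement changes them by \(O(\kappa(1-|\zeta|))=O(\kappa L)\).

\smallskip\noindent
\emph{Step 2: the normal component.}
Let \(A\) be the complex-affine map with \(A(a)=\partial\rho(x)\) and \(A(b)=\partial\rho(y)\), and put \(g=\pair Au\). The map \(A-\partial\rho(\psi)\) is \(O(\kappa)\)-Lipschitz and vanishes at \(a\) and \(b\). Hence
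\begin{equation}\label{eq:gnu}
|g-\nu|\lesssim\sigma^{1/2}|u|\qquad\text{on }\Delta.
\end{equation}
On \(I\) we have \(\rho(\ph)=0\). By \eqref{eq:bregman}, \eqref{eq:affine}, and \eqref{eq:gnu}, it follows that
\[
|2\Re g+\lambda|\lesssim M+\sigma+\sigma^{1/2}|u|\qquad\text{on }I.
\]
Now use the identity
\[
|g|^2=g(2\Re g+\lambda)-g^2-g\lambda .
\]
The function \(g\) is holomorphic, vanishes at \(a\) and \(b\), and is \(O(1)\) on \(\Delta\). By Lemma~\ref{lem:contour}, the integrals of \(g^2\) and \(g\lambda\) are \(O(\kappa^3)\). Young's inequality then bounds \(\int_I|g|^2\dd\mu\), and \eqref{eq:gnu} gives
\begin{equation}\label{eq:normal}
\int_I|\nu|^2\dd\mu\le
C\int_I\bigl(M^2+\sigma^2+\sigma|u|^2\bigr)\dd\mu+O(\kappa^3).
\end{equation}

\smallskip\noindent
\emph{Step 3: the dual map.}
On \(I\), put \(E=h\pair{G(\ph)-G(\psi)}u\). Lemma~\ref{lem:apriori}(ii) and \eqref{eq:affine} give
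\[
E=\zeta^{-1}\pair{\tph}u-h\pair\Lambda u+O(\sigma|u|).
\]
Lemma~\ref{lem:contour} applies to the first two terms, so
\begin{equation}\label{eq:E}
\Bigl|\int_IE\dd\mu\Bigr|\le C\int_I\sigma|u|\dd\mu+O(\kappa^3).
\end{equation}
On the other hand, since \(h=pN(\ph)\),
\[
\frac Ep=\pair{\partial\rho(\ph)-\partial\rho(\psi)}u
-\frac{N(\ph)-N(\psi)}{N(\psi)}\,\nu .
\]
By \eqref{eq:cocoercive},
\[
|N(\ph)-N(\psi)|=\bigl|\pair{\partial\rho(\ph)-\partial\rho(\psi)}\ph+\nu\bigr|
\lesssim M^{1/2}+|\nu| .
\]
Therefore \(\Re E\ge p\,(M/2-C|\nu|^2)\). Combining this with \(p\asymp1\), \eqref{eq:E}, \eqref{eq:normal}, and \(|u|\le1\), we obtain
\[
\int_I(M+|\nu|^2)\dd\mu\le
C\int_I\bigl(M^2+\sigma^2+\sigma|u|\bigr)\dd\mu+O(\kappa^3),
\]
where \(C\) is independent of \(r\). By \eqref{eq:cocoercive} and \eqref{eq:small}, \(M\lesssim r^2\). We require \(r\) to be so small that \(CM\le1/2\). The term \(M^2\) can then be absorbed, and
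\begin{equation}\label{eq:energy}
\int_I(M+|\nu|^2)\dd\mu\lesssim\int_I(\sigma^2+\sigma|u|)\dd\mu+\kappa^3 .
\end{equation}

\smallskip\noindent
\emph{Step 4: finite type.}
Apply Proposition~\ref{prop:monotone} at a boundary point \(\xi\) nearest to \(x\). By \eqref{eq:small}, inequality \eqref{eq:monotone} holds on \(I\) with \(z=\psi\). By Lemma~\ref{lem:contour}, \(\int_IQ(u)\dd\mu=O(\kappa^3)\). Hence \eqref{eq:energy} gives
\begin{equation}\label{eq:beforeYoung}
\int_I|u|^m\dd\mu\lesssim\int_I(\sigma^2+\sigma|u|)\dd\mu+\kappa^3 .
\end{equation}
Let \(q=m/(m-1)\), so that \(1<q\le4/3\) and \(2q=m\beta\). Young's inequality and \(\sigma\le1\) yield
\[
\int_I|u|^m\dd\mu\lesssim\int_I\sigma^q\dd\mu+\kappa^3
\le\kappa^{2q}\int_\T\bigl(|\zeta-a|\,|\zeta-b|\bigr)^{q-2}\dd\theta+\kappa^3 .
\]
On \(\T\) we have \(s\le|\zeta-a|+|\zeta-b|\). Splitting \(\T\) according to which of the two distances is smaller, we bound the last integral by a constant times
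\[
\int_0^\infty t^{q-2}\max\{t,s\}^{q-2}\dd t\lesssim s^{2q-3}.
\]
Here we used \(1<q<3/2\). Finally, \(\kappa^3\le(\kappa s)^{2q}s^{-3}\), because \(\kappa s\le1\) and \(2q<3\).
\end{proof}

We now pass from the boundary integral to the length of the curve.

\begin{corollary}\label{cor:length}
For an admissible configuration, \(\ell(\ph\circ\alpha)\lesssim|x-y|^\beta\).
\end{corollary}

\begin{proof}
The function
\[
S(\zeta)=\frac{|u(\zeta)|^m}{|1-\bar a\zeta|^2|1-\bar b\zeta|^2}
\]
is subharmonic on \(\D\) and continuous on \(\overline\D\), and \(S\dd\theta=|u|^m\dd\mu\) on \(\T\). In case (B), \(S\lesssim L^{-4}\) on \(\partial\Delta\setminus\T\). By the maximum principle, \(S\) is bounded in \(\Delta\) by the Poisson integral of \(S\mathbf 1_I\), plus \(O(L^{-4})\) in case (B). In that case \(L^{-4}\lesssim\kappa^3/(1-|\zeta|)\) on \(\Delta\). Proposition~\ref{prop:weighted} therefore gives
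\[
S(\zeta)\lesssim\frac{(\kappa s)^{m\beta}}{s^3(1-|\zeta|)},
\qquad\zeta\in\Delta\cap\D .
\]

Let \(\omega\) be a point of \(\alpha\). By Lemma~\ref{lem:segment}(i), the disc \(|\zeta-\omega|\le(1-|\omega|)/2\) lies in \(\Delta\). By Lemma~\ref{lem:segment}(ii), \(|1-\bar a\zeta|\,|1-\bar b\zeta|\lesssim s(1-|\omega|)\) on this disc. Hence \(|u|^m\lesssim(\kappa s)^{m\beta}(1-|\omega|)/s\) there, and Cauchy's estimate gives
\[
(1-|\omega|)\,|u'(\omega)|\lesssim(\kappa s)^\beta\Bigl(\frac{1-|\omega|}s\Bigr)^{1/m}.
\]
Since \(|\alpha'|=1-|\alpha|^2\), Lemma~\ref{lem:segment}(iii) yields
\[
\ell(u\circ\alpha)\lesssim(\kappa s)^\beta\frac{|a-b|}s
\le(\kappa|a-b|)^\beta=|x-y|^\beta .
\]
It remains to note that \(\ell(\psi\circ\alpha)\le2|x-y|\).
\end{proof}

\subsection{From complex to real geodesics}

We have not assumed strict convexity, so we must allow geodesics from \(x\) to \(y\) other than \(\ph\circ\alpha\). The flat directions control them. Admissibility is not assumed in this subsection.

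\begin{lemma}\label{lem:face}
Let \(\ph_1,\ph_2\in\mathcal F\) agree at \(\omega\in\D\), and put \(v=\ph_1-\ph_2\). Then
\begin{equation}\label{eq:face}
|v(\zeta)|^m\lesssim\frac{|1-\bar\omega\zeta|^{2m}}{1-|\zeta|},\qquad\zeta\in\D .
\end{equation}
In particular, \(|v'(\zeta)|\lesssim1\) wherever \(|1-\bar\omega\zeta|\lesssim1-|\zeta|\). If \(\diam\ph(\D)\le r_0\), then \(v\equiv0\).
\end{lemma}

\begin{proof}
The identity \(f\circ\ph_j=\mathrm{id}\) means that \(\pair{\tph}{\ph-\ph_j}=0\). By Lemma~\ref{lem:apriori}, for \(\zeta\in\T\) the point \(\ph_j(\zeta)\in\overline\Omega\) lies in the complex tangent hyperplane at \(\ph(\zeta)\). The segment joining these two points is then contained in \(\partial\Omega\). Thus \(\ph_j(\zeta)-\ph(\zeta)\in V_{\ph(\zeta)}\), and hence \(v(\zeta)\in V_{\ph(\zeta)}\).

Let \(\zeta_0\in\T\) be nearest to \(\omega\), and take \(Q\) from Proposition~\ref{prop:monotone} for \(\xi=\ph(\zeta_0)\). Since \(Q(v)\) vanishes to order at least \(m\) at \(\omega\),
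\[
\int_\T\frac{Q(v)}{|\zeta-\omega|^{2m}}\dd\theta
=\int_\T\frac{\zeta^mQ(v)}{(\zeta-\omega)^m(1-\bar\omega\zeta)^m}\dd\theta=0 .
\]
By \eqref{eq:flatQ}, \(|v|^m\le\Re Q(v)\) on the part of \(\T\) where \(|\ph-\xi|\le r_0\). If this is all of \(\T\), then \(v\equiv0\). In general, Lemma~\ref{lem:apriori}(i) shows that \(|\zeta-\omega|\ge|\zeta-\zeta_0|/2\gtrsim1\) on the remaining part. Therefore
\[
\int_\T\frac{|v|^m}{|1-\bar\omega\zeta|^{2m}}\dd\theta\lesssim1 .
\]
The integrand is subharmonic in \(\D\), which gives \eqref{eq:face}. The bound for \(v'\) follows from Cauchy's estimate.
\end{proof}

\begin{proposition}\label{prop:real}
Every geodesic \(\gamma:[0,t_1]\to\Omega\) from \(x\) to \(y\) satisfies
\[
\ell(\gamma)\lesssim\tanh t_1,
\qquad
\ell(\gamma)\le\ell(\ph\circ\alpha)+C|a-b| .
\]
If \(\diam\ph(\D)\le r_0\), then \(\gamma=\ph\circ\alpha\).
\end{proposition}

\begin{proof}
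The curve \(f\circ\gamma\) is \(1\)-Lipschitz for \(K_\D\) and joins two points at distance \(t_1\). Hence \(f\circ\gamma=\alpha\). For \(t\ne t'\), Theorem~\ref{thm:lempert} and a reparametrization give a holomorphic map \(\ph_{t,t'}:\D\to\Omega\) sending \(\alpha(t)\) to \(\gamma(t)\) and \(\alpha(t')\) to \(\gamma(t')\). Since \(f\circ\ph_{t,t'}\) fixes two points, \(\ph_{t,t'}\in\mathcal F\).

For \(t<t'\), Lemma~\ref{lem:apriori}(i) now gives
\[
|\gamma(t')-\gamma(t)|\lesssim\int_t^{t'}(1-|\alpha(\tau)|)^{1/m}\dd\tau .
\]
With Lemma~\ref{lem:segment}(iii), this proves the first estimate. The maps \(\ph_{0,t}\) and \(\ph\) agree at \(a\), so the last assertion follows from Lemma~\ref{lem:face}.

For the second estimate, let \(t<t'\le t+1\) and put \(\ph_2=\ph_{t,t'}\). By Lemma~\ref{lem:segment}(ii), some \(\omega\in\{a,b\}\) satisfies \(|1-\bar\omega\alpha(t)|\le4(1-|\alpha(t)|)\). Choose \(\ph_1\in\mathcal F\) that agrees with \(\ph\) at \(\omega\) and with \(\ph_2\) at \(\alpha(t)\). One of \(\ph_{0,t}\) and \(\ph_{t,t_1}\) will do, unless \(\alpha(t)=\omega\), in which case we take \(\ph\). For \(\zeta\in\alpha([t,t'])\), both \(|1-\bar\omega\zeta|\) and \(|1-\overline{\alpha(t)}\zeta|\) are \(O(1-|\zeta|)\). Applying Lemma~\ref{lem:face} to \(\ph_2-\ph_1\) and to \(\ph_1-\ph\), we get \(|\ph_2'-\ph'|\lesssim1\) on this arc. Thus
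\[
|\gamma(t')-\gamma(t)|\le\ell(\ph\circ\alpha|_{[t,t']})+C\ell(\alpha|_{[t,t']}).
\]
Sum over partitions of \([0,t_1]\) and use Lemma~\ref{lem:segment}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Suppose first that the configuration is not admissible. If \(\delta(x)>r\), comparison with the ball \(B(x,r)\) gives \(\tanh t_1\le|x-y|/r\). Otherwise \(\kappa s>\eps_0/8\), and
\[
\tanh t_1=\frac{|x-y|}{\kappa s}\le\frac8{\eps_0}|x-y| .
\]
In both cases Proposition~\ref{prop:real} gives \(\ell(\gamma)\lesssim|x-y|\), which suffices because \(\Omega\) is bounded.

Now suppose that it is admissible. In case (A), Proposition~\ref{prop:real} gives \(\gamma=\ph\circ\alpha\). In case (B), it gives \(\ell(\gamma)\le\ell(\ph\circ\alpha)+C|x-y|/\kappa_0\). Corollary~\ref{cor:length} completes the proof.
\end{proof}

\section{The exponent is optimal}\label{sec:optimal}

In this section the origin need not belong to the domain. We make unbounded models bounded by adding \(\chi(|z|^2)\) to a convex defining function. Here \(\chi\) is smooth, vanishes on \((-\infty,R^2]\), and satisfies \(\chi',\chi''>0\) on \((R^2,\infty)\). We call it a \emph{cutoff at radius \(R\)}. The new function is strongly convex where \(|z|>R\), and it has the same Taylor series as the old one where \(|z|\le R\). The cutoff therefore preserves any type bound \(m\ge2\). The resulting boundary is smooth, because a convex function that takes a negative value has no critical point on its zero set.

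\subsection{A coupled tube model}

Let \(n\ge3\), and let \(m\ge4\) be even. The function
\[
F(X,Y)=\frac{X^2}{1+Y}+Y^m,\qquad Y>-1,
\]
is the sum of two convex functions and is strictly convex. For \(|z|\le1/2\), put
\[
\rho_0(z)=F(\Re z_2,\Re z_3)-\Re z_1+\sum_{j\ge4}|z_j|^2 .
\]
Choose a cutoff \(\chi\) at radius \(1/4\) such that \(\rho_0+\chi(|z|^2)>0\) on \(|z|=1/2\), and define
\[
\Omega=\{|z|<1/2:\rho_0(z)+\chi(|z|^2)<0\}.
\]
A nonzero complex tangent vector \(v\) to \(\{\rho_0=0\}\) has \((v_2,\dots,v_n)\ne0\). If \(v_3\ne0\), the summand \((\Re z_3)^m\) bounds the order of contact by \(m\), since the other summands are convex. If \(v_3=0\), the order is two. The \(z_3\)-axis has order of contact \(m\) at the origin. Thus \(\Omega\) is a smoothly bounded convex domain of type \(m\).

On a convex tube, complex geodesics can be found by prescribing the normal along the boundary circle to be a trigonometric polynomial of degree one; see Zaj\k{a}c \cite{Zajac}. We verify directly the case that we need.

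\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For small \(\eps>0\), put \(\lambda=(\eps^2/(2m))^{1/(m-1)}\) and
\[
Y(\theta)=\lambda(\cos2\theta)^{1/(m-1)},\qquad
X(\theta)=\eps\bigl(1+Y(\theta)\bigr)\cos\theta ,
\]
where we take the real root of odd order \(m-1\). Along this curve,
\begin{equation}\label{eq:gradient}
F_X=2\eps\cos\theta,\qquad
F_Y=-\eps^2\cos^2\theta+\frac{\eps^2}2\cos2\theta=-\frac{\eps^2}2 .
\end{equation}

Let \(\ph=(\ph_1,\ph_2,\ph_3,0,\dots,0)\) be the holomorphic map with \(\Im\ph(0)=0\) and
\[
\Re(\ph_1,\ph_2,\ph_3)=(F(X,Y),X,Y)\qquad\text{on }\T .
\]
The three boundary functions have \(C^{1/(m-1)}\) norms \(O(\eps^2)\), \(O(\eps)\), and \(O(\lambda)\). By Privalov's theorem, \(\ph\) is continuous on \(\overline\D\), and
\begin{equation}\label{eq:sizes}
\ph_1=O(\eps^2),\qquad\ph_2=O(\eps),\qquad\ph_3=\lambda\Theta .
\end{equation}
Here \(\Theta\) is a nonconstant even function in the disc algebra, independent of \(\eps\). For small \(\eps\), we have \(|\ph|<1/4\). Strict convexity of \(F\) and Jensen's inequality then give \(\ph(\D)\subset\Omega\).

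Put
\[
\tph(\zeta)=\bigl(-\zeta,\ \eps(1+\zeta^2),\ -\eps^2\zeta/2,\ 0,\dots,0\bigr).
\]
By \eqref{eq:gradient}, \(\bar\zeta\tph=2\partial\rho_0(\ph)\) on \(\T\). For \(z\in\Omega\), convexity therefore gives
\[
\Re\pair{\bar\zeta\tph}{\ph-z}\ge-\rho_0(z)>0\qquad\text{on }\T .
\]
By the argument principle, \(\pair{\tph}{\ph-z}\) has exactly one zero \(f(z)\) in \(\D\). This zero is simple, so \(f\) is holomorphic, and clearly \(f\circ\ph=\mathrm{id}\). Thus \((\ph,\tph,f)\) has the properties in Theorem~\ref{thm:lempert}.

It follows that \(\ph([-1/2,1/2])\) is the image of a geodesic \(\gamma_\eps\) from \(x_\eps=\ph(-1/2)\) to \(y_\eps=\ph(1/2)\). Since \(\diam\ph(\D)\to0\), Proposition~\ref{prop:real}, applied after the normalizations of Section~\ref{sec:prelim}, shows that this geodesic is unique for small \(\eps\). Its endpoints have the same third coordinate. Hence \eqref{eq:sizes} gives
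\[
|x_\eps-y_\eps|\lesssim\eps,
\qquad
\ell(\gamma_\eps)\ge\lambda\,\ell\bigl(\Theta|_{[-1/2,1/2]}\bigr)\gtrsim\eps^{2/(m-1)}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
For \(m\ge4\), combine Theorems~\ref{thm:upper} and~\ref{thm:sharp}. A smoothly bounded convex domain of type two is strongly pseudoconvex, so it satisfies \eqref{eq:GH} by \cite[Theorem~1]{KNT}.
\end{proof}

\subsection{Failure of the linear inequality in dimension two}

In \(\C^2\) there is no second tangential variable for the coupling. We use the normal variable instead, and construct one complex geodesic that folds at a sequence of small scales.

\begin{proof}[Proof of Theorem~\ref{thm:dimtwo}]
For \(j\ge2\) and a small fixed \(\eps>0\), put
\[
t_j=2^{-j},\qquad\eps_j=\eps2^{-j^2},\qquad s_j=2^{-j^3},\qquad
\lambda_j=(\eps_js_j^3)^{1/(m-1)}=s_j^{3/(m-1)+o(1)} .
\]
Choose a smooth function \(0\le\eta\le1\), supported in \((-1/4,1/4)\) and equal to \(1\) near \(0\). Define
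\[
g(t)=\sum_{j\ge2}\eps_j\,\eta\Bigl(\frac{t-t_j}{t_j}\Bigr)
\bigl((t-t_j)^3-s_j^2(t-t_j)\bigr).
\]
The summands have disjoint supports, \(g\) is smooth, and \(\|g\|_{C^3}=O(\eps)\).

\smallskip\noindent
\emph{The domain.}
For \((w,z)\in\C^2\), write \(t=\Re w\) and \(X=\Re z\). On \(\{|X|\le2\}\), put
\[
\rho_0(w,z)=|w-i|^2-1+\frac{X^m}m-g(t)X+g'(t)^2X^2 .
\]
For small \(\eps\), this function is positive where \(|X|=2\). Moreover, \(H=\frac34t^2-gX+(g')^2X^2\) satisfies
\[
H_{tt}\ge1,\qquad H_{XX}=2(g')^2,\qquad
H_{tX}^2=(g')^2(1-4g''X)^2\le2(g')^2 ,
\]
so \(H\) is convex. Thus \(\rho_0\) is the sum of \(|w|^2/4+X^m/m\) and a convex function. It is strictly convex in \((w,X)\), and complex lines have order of contact at most \(m\) with its zero set.

For fixed \(w\), the minimum of \(\rho_0\) is attained at the unique real solution \(X=X(t)\) of
\begin{equation}\label{eq:minimizer}
X^{m-1}+2g'(t)^2X=g(t).
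\end{equation}
We have \(|X(t)|^{m-1}\le|g(t)|\). Subtracting two instances of \eqref{eq:minimizer} gives \(|X(t)-X(t')|^{m-1}\lesssim|t-t'|\). The projection \(D\) of \(\{\rho_0<0\}\) to the \(w\)-plane is a bounded convex domain containing the disc \(|w-i|<1\). On \(\partial D\) we have \(\rho_0(w,X(\Re w))=0\).

Let \(Z\) be holomorphic on \(D\), with \(\Re Z\) continuous on \(\overline D\) and equal to \(X(\Re w)\) on \(\partial D\). We shall use the following barrier. If \(w_0\) is a boundary point of a convex planar domain and \(0<\tau<1\), then, for a suitable \(\vartheta\), the function \(\Re\bigl((e^{i\vartheta}(w-w_0))^\tau\bigr)\) is harmonic on the domain. It lies between \(\cos(\pi\tau/2)|w-w_0|^\tau\) and \(|w-w_0|^\tau\). Taking \(\tau=1/(m-1)\), we obtain \(|Z'(w)|\le C\dist(w,\partial D)^{\tau-1}\). Hence \(Z\) is bounded.

Jensen's inequality for harmonic measure gives \(\rho_0(w,Z(w))<0\) on \(D\). Choose a cutoff \(\chi\) at a radius larger than \(\sup_D|(w,Z(w))|\), and put
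\[
\Omega=\{|\Re z|<2:\rho_0(w,z)+\chi(|w|^2+|z|^2)<0\}.
\]
This is a smoothly bounded convex domain of type at most \(m\). It contains the graph of \(Z\) and projects into \(D\). Therefore \(w\mapsto(w,Z(w))\) is an isometry, and it sends geodesics of \(D\) to geodesics of \(\Omega\).

\smallskip\noindent
\emph{Rescaling.}
Let \(w_j\) be the point of the circle \(|w-i|=1\) near \(0\) with real part \(t_j\). Since \(X(t_j)=0\), we have \(w_j\in\partial D\). The domain \(D\) contains the disc \(|w-i|<1\) and lies on one side of its tangent line at \(w_j\). Hence \(D_j=(D-w_j)/s_j\) converges to the upper half-plane.

Put \(Z_j(\omega)=Z(w_j+s_j\omega)/\lambda_j\). The boundary values of \(\Re Z_j\) are \(Y_j(\Re\omega)\), where \(Y_j(\tau)=X(t_j+s_j\tau)/\lambda_j\). For bounded \(\tau\) and large \(j\), equation \eqref{eq:minimizer} becomes
\[
Y_j^{m-1}+2\eps_js_j\lambda_j(3\tau^2-1)^2Y_j=\tau^3-\tau .
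\]
Thus \(Y_j\) converges locally uniformly to \(Y(\tau)=(\tau^3-\tau)^{1/(m-1)}\).

We also have \(|Y_j(\tau)|\lesssim1+|\tau|^{4/5}\) on \(\R\). For \(|s_j\tau|\le t_j/4\), this follows from \(|X|^{m-1}\le|g|\) and \(m\ge6\). For the remaining \(\tau\), it follows from \(|Y_j|\le2/\lambda_j\) and \(|\tau|\ge s_j^{-1+o(1)}\).

Now apply the barrier with exponent \(4/5\). For all \(\eta_0,R>0\) and all large \(j\), it gives
\[
|\Re Z_j(\omega)-Y_j(\Re\omega_0)|\le\eta_0+C_{\eta_0,R}|\omega-\omega_0|^{4/5}
\]
whenever \(\omega\in D_j\), \(\omega_0\in\partial D_j\), and \(|\omega_0|\le R\). Hence the functions \(\Re Z_j\) form a normal family, and every limit has boundary values \(Y\) and sublinear growth. The only such harmonic function is the Poisson integral \(U\) of \(Y\). After subtracting imaginary constants, \(Z_j\) therefore converges locally uniformly to a holomorphic function \(Z_\infty\) with real part \(U\).

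\smallskip\noindent
\emph{Folding.}
Since \(Y\) is odd, \(U\) vanishes on the imaginary axis. For \(y>0\), it follows that
\[
Z_\infty'(iy)=\frac2{\pi y}\int_\R\frac{\tau\,Y(y\tau)}{(1+\tau^2)^2}\dd\tau .
\]
As \(y\to0\), we have \(y^{-1/(m-1)}Y(y\tau)\to-\tau^{1/(m-1)}\). As \(y\to\infty\), we have \(y^{-3/(m-1)}Y(y\tau)\to\tau^{3/(m-1)}\). By dominated convergence, \(Z_\infty'(iy)\) is negative for small \(y\) and positive for large \(y\). Thus \(Z_\infty\) is nonconstant and has a critical point. In particular, \(Z_\infty(\omega_1)=Z_\infty(\omega_2)\) for some \(\omega_1\ne\omega_2\).

By Hurwitz's theorem, there are \(\omega_{2,j}\to\omega_2\) with \(Z_j(\omega_{2,j})=Z_j(\omega_1)\). The two corresponding points of the graph of \(Z\) are at Euclidean distance \(O(s_j)\). Choose a small circle about \(\omega_1\), with \(\omega_2\) outside it, on which \(Z_\infty\ne Z_\infty(\omega_1)\). For large \(j\), the geodesic of \(D_j\) from \(\omega_1\) to \(\omega_{2,j}\) crosses this circle. The corresponding geodesic of \(\Omega\) therefore has Euclidean length at least \(c\lambda_j=s_j^{3/(m-1)+o(1)}\). This rules out every exponent larger than \(3/(m-1)\).
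\end{proof}

\section{Application to strongly convex domains}\label{sec:application}

The weighted comparison does not require complex geodesics to be differentiable up to the boundary. For strongly convex domains, this allows the \(C^{2,\alpha}\) hypothesis of \cite{KNT} to be weakened.

\begin{theorem}
Every bounded strongly convex domain in \(\C^n\) with \(C^2\) boundary satisfies the Gehring--Hayman inequality \eqref{eq:GH}.
\end{theorem}

\begin{proof}
We follow Section~\ref{sec:length} with \(m=2\) and \(\beta=1\). The function \(\rho\) is now of class \(C^2\), with bounded first and second derivatives. Inequalities \eqref{eq:bregman} and \eqref{eq:cocoercive} and Lemmas~\ref{lem:known} and~\ref{lem:apriori} remain valid.

For \(\xi\in\partial\Omega\), the Hessian \(D^2\rho(\xi)\) is semidefinite on \(\C^n\) and positive definite on the tangent space. Hence \(D^2\rho(\xi)[u,u]+|\nu(\xi,u)|^2\) is positive definite. By continuity, \eqref{eq:monotone} holds with \(Q=0\). The boundary contains no segments, so the first paragraph of the proof of Lemma~\ref{lem:face} gives \(\mathcal F=\{\ph\}\). Proposition~\ref{prop:real} therefore also holds.

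In the proof of Proposition~\ref{prop:weighted}, a third derivative of \(\rho\) was used only to approximate \(G\circ\psi\) in \eqref{eq:affine}. We now take \(\Lambda\) to be the complex-affine interpolant of \(G\circ\psi\) at \(a\) and \(b\). Since \(G\) is Lipschitz,
\[
|G(\psi)-\Lambda|\lesssim\sigma_1:=\kappa\min\{|\zeta-a|,|\zeta-b|\}.
\]
By \eqref{eq:small}, \(\sigma\le\sigma_1\le1\) on \(\Delta\). The same argument thus gives \eqref{eq:beforeYoung} with \(\sigma_1\) in place of \(\sigma\). Young's inequality yields
\[
\int_I|u|^2\dd\mu\lesssim
\kappa^2\int_\T\frac{\dd\theta}{\max\{|\zeta-a|,|\zeta-b|\}^2}+\kappa^3
\lesssim(\kappa s)^2s^{-3}.
\]
This is Proposition~\ref{prop:weighted} for \(m=2\) and \(\beta=1\). The proofs of Corollary~\ref{cor:length} and Theorem~\ref{thm:upper} now apply without change.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abate}
M.~Abate, \emph{Iteration Theory of Holomorphic Maps on Taut Manifolds}, Mediterranean Press, Rende, 1989.

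\bibitem{BaillonHaddad}
J.-B.~Baillon and G.~Haddad, Quelques propri\'et\'es des op\'erateurs angle-born\'es et \(n\)-cycliquement monotones, \emph{Israel J. Math.} 26 (1977), 137--150.

\bibitem{BaloghBonk}
Z.~M.~Balogh and M.~Bonk, Gromov hyperbolicity and the Kobayashi metric on strictly pseudoconvex domains, \emph{Comment. Math. Helv.} 75 (2000), 504--533.

\bibitem{BaloghBuckley}
Z.~M.~Balogh and S.~M.~Buckley, Geometric characterizations of Gromov hyperbolicity, \emph{Invent. Math.} 153 (2003), 261--301.

\bibitem{BHK}
M.~Bonk, J.~Heinonen, and P.~Koskela, Uniformizing Gromov hyperbolic spaces, \emph{Ast\'erisque} 270 (2001).

\bibitem{Duren}
P.~L.~Duren, \emph{Theory of \(H^p\) Spaces}, Academic Press, New York, 1970.

\bibitem{GH}
F.~W.~Gehring and W.~K.~Hayman, An inequality in the theory of conformal mapping, \emph{J. Math. Pures Appl.} 41 (1962), 353--361.

\bibitem{Graham}
I.~Graham, Sharp constants for the Koebe theorem and for estimates of intrinsic metrics on convex domains, \emph{Proc. Sympos. Pure Math.} 52, Part~2, Amer. Math. Soc., 1991.

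\bibitem{GuoWang}
C.-Y.~Guo and H.-Y.~Wang, Gromov hyperbolicity of the Kobayashi distance via uniform spaces, arXiv:2612.10583.

\bibitem{JP}
M.~Jarnicki and P.~Pflug, \emph{Invariant Distances and Metrics in Complex Analysis}, 2nd ed., de Gruyter, Berlin, 2013.

\bibitem{KNT}
\L.~Kosi\'nski, N.~Nikolov, and P.~J.~Thomas, A Gehring--Hayman inequality for strongly pseudoconvex domains, \emph{Int. Math. Res. Not.} (2024).

\bibitem{Lempert}
L.~Lempert, La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule, \emph{Bull. Soc. Math. France} 109 (1981), 427--474.

\bibitem{LPW}
H.~Li, X.~Pu, and H.~Wang, The Gehring--Hayman type theorem on pseudoconvex domains of finite type in \(\C^2\), arXiv:2310.10306.

\bibitem{LWZ}
J.~Liu, H.~Wang, and Q.~Zhou, Bi-H\"older extensions of quasi-isometries on complex domains, \emph{J. Geom. Anal.} 32 (2022).

\bibitem{LQWZ}
C.~Lou, J.~Qiao, H.~Wang, and Y.~Zhong, Optimal linear dependence on boundary type for local Gromov hyperbolicity of the Kobayashi metric, arXiv:2609.15336.

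\bibitem{McNeal}
J.~D.~McNeal, Convex domains of finite type, \emph{J. Funct. Anal.} 108 (1992), 361--373.

\bibitem{Mercer}
P.~R.~Mercer, Complex geodesics and iterates of holomorphic maps on convex domains in \(\C^n\), \emph{Trans. Amer. Math. Soc.} 338 (1993), 201--211.

\bibitem{NA}
N.~Nikolov and L.~Andreev, Estimates of the Kobayashi and quasi-hyperbolic distances, \emph{Ann. Mat. Pura Appl.} 196 (2017), 43--50.

\bibitem{NO}
N.~Nikolov and A.~Y.~\"Okten, Strongly Goldilocks domains, quantitative visibility, and applications, \emph{J. Math. Anal. Appl.} (2024).

\bibitem{NT}
N.~Nikolov and M.~Trybu{\l}a, The Kobayashi balls of (\(\C\)-)convex domains, \emph{Monatsh. Math.} 177 (2015), 627--635.

\bibitem{Riesz}
M.~Riesz, Sur les fonctions conjugu\'ees, \emph{Math. Z.} 27 (1928), 218--244.

\bibitem{Rivlin}
T.~J.~Rivlin, \emph{Chebyshev Polynomials}, 2nd ed., Wiley, New York, 1990.

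\bibitem{RWK}
H.~Royden, P.-M.~Wong, and S.~G.~Krantz, The Carath\'eodory and Kobayashi/Royden metrics by way of dual extremal problems, \emph{Complex Var. Elliptic Equ.} 58 (2013), 1283--1298.

\bibitem{Zajac}
S.~Zaj\k{a}c, Complex geodesics in convex tube domains, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 14 (2015), 1337--1361.

\bibitem{Zimmer}
A.~M.~Zimmer, Gromov hyperbolicity and the Kobayashi metric on convex domains of finite type, \emph{Math. Ann.} 365 (2016), 1425--1498.

\end{thebibliography}

\end{document}
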